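\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Inscribed simplices and secant degree]{Inscribed simplices and
the degree of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07; Secondary 14N05}
\keywords{Higher secant varieties, minimal degree, tangential
projections, tangent cones}

\maketitle

\section*{Introduction}

Let $X\subset\p^r$ be an irreducible, non--degenerate, complex
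projective variety, and let $S^k(X)$ be the variety swept out by the
spans of $k+1$ points of $X$. Assume that $S^k(X)$ has codimension
$h>0$. Ciliberto and Russo proved in \cite[Theorem 4.2]{CR} that its
degree is at least $\binom{h+k+1}{k+1}$, which for $k=0$ is the
classical inequality $\deg(X)\geq h+1$. Their theorem also bounds the
multiplicities of $S^k(X)$ along the lower secant varieties. When the
degree is minimal, it describes the tangent cone at a general point of
$X$ and the internal and tangential projections of $X$. The purpose of
this note is to give a simpler proof of the whole statement, which is
Theorem \ref{main} below.

The proof in \cite{CR} is a double induction on $h$ and $k$, in which
the binomial coefficient comes out of Pascal's rule. The same recursion
underlies the later treatment by Choe and Kwak \cite[\S 2.1]{CK}. The
last assertion of the theorem, on the degree of a tangential
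projection, needs a longer argument: a study of flat limits of double
point schemes under a degeneration of projections \cite[\S 2]{CR}. This
builds on the work of Ciliberto, Mella and Russo \cite{CMR} and on an
idea of Franchetta. It is the source of the valid direction of
Bronowski's conjecture; for the other direction see \cite{MM}.

Our starting point is that the binomial coefficient counts something
which is visibly contained in $S^k(X)$. Take $h+k+1$ general points of
$X$. They are the vertices of a simplex, spanning a space $\Lambda$, and
its $\binom{h+k+1}{k+1}$ faces of dimension $k$ lie on $S^k(X)$. Each of
them is a component of $S^k(X)\cap\Lambda$, because the remaining $h$
vertices span the normal space to $S^k(X)$ at a general point of the
face. The bound is now B\'ezout's inequality (Proposition
\ref{simplex}). It needs no induction, no projections, no tangent cones,
and not even Terracini's lemma. Moreover, the degree is minimal exactly
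when $S^k(X)\cap\Lambda$ consists of these faces and nothing else. In
that case one finds multiplicities by counting the faces through a
point, and one sees that internal projections are birational by counting
non--zero coordinates.

The second simplification is in \S \ref{tang}, where one application of
the implicit function theorem takes the place of the double point
schemes and their limits. As in \cite{CMR} and \cite{CR}, a general
point is made to approach $S^{k-1}(X)$; here its decompositions are
simply written down.

Some steps are taken over from \cite{CR}. Lemma \ref{cone} is
\cite[Theorem 3.1]{CR}, for which we include a proof of a few lines. Its
use in passing from degrees to multiplicities is also theirs, and so is
the use of the projection formula in part (ii) of the theorem. The degree
count in \cite{CR} determines the tangent cone as a cycle, and with this
reading our proof ends in \S \ref{bound}. In \S \ref{scheme} the simplex
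is used once more, to determine the tangent cone as a scheme at the
general point of each $S^l(X)$, $l<k$. For $l=0$ this refinement was
obtained in \cite{CK} by means of partial elimination ideals.

Coordinates with vertices on $X$ are a familiar device for showing that
$S^k(X)$ has no equations of degree $k+1$ (see \cite[\S 2.2]{CK}, and
\cite{CJ} for the result). Unions of coordinate subspaces occur as
degenerations of secant varieties in \cite{SS}, and the refined B\'ezout
theorem is applied to particular secant varieties in \cite[\S 2.4]{LO}.
We do not know of an earlier proof of the bound along the present lines.
No result of these papers is used below: we rely only on the textbook
facts listed in \S \ref{notation}.

\section{Notation and standard facts}\label{notation}

\subsection{}\label{sec}
Varieties are reduced and irreducible. We write $\p^r=\p(V)$, with
$V=\C^{r+1}$, and $\wh Y\subseteq V$ for the affine cone over
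$Y\subseteq\p^r$. Spans are denoted by $\langle\ \rangle$, joins by
$J(\ ,\ )$, and projective tangent spaces by $T_{Y,y}$. Throughout,
$X\subset\p^r$ is a non--degenerate projective variety of dimension $n$,
and $T_a\subseteq V$ is the tangent space to $\wh X$ at a smooth point
$a$.

The cone over $S^k(X)$ is the closure of the image of the sum map
$$\sigma_k:\wh X^{k+1}\to V,\qquad (a_0,\dots,a_k)\mapsto a_0+\dots+a_k.$$
We put $S^{-1}(X)=\emptyset$. By generic smoothness, for general $a_i$
the tangent space to this cone at $a_0+\dots+a_k$ is
$T_{a_0}+\dots+T_{a_k}$. This is {\it Terracini's lemma}.

If $S^k(X)\neq\p^r$, to say that $X$ is {\it not $k$--defective} means
that $\dim(S^k(X))=(k+1)n+k$. Whenever this equality holds, $\sigma_k$
is generically finite onto its image, of degree $(k+1)!\,\mu_k(X)$. Here
$\mu_k(X)$ is the number of unordered $(k+1)$--tuples of independent
points of $X$ whose span contains a given general point of $S^k(X)$.

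\subsection{}\label{proj}
Let $X'$ be the closure of the image of $X$ under a linear projection.
Then $X'$ is non--degenerate and, since linear maps commute with sums,
the projection maps $S^k(X)$ dominantly to $S^k(X')$.

For general points $p_1,\dots,p_m\in X$, the {\it internal projection}
$X^m$ is the projection of $X$ from $\langle p_1,\dots,p_m\rangle$. The
{\it tangential projection} $\tau_{X,m}:X\map X_m$ is the one from
$\langle T_{X,p_1},\dots,T_{X,p_m}\rangle$. We put $X^0=X_0=X$. If
$\dim(S^k(X))=(k+1)n+k$, then $\tau_{X,k}$ is generically finite by
Terracini's lemma, and $d_{X,k}$ denotes its degree.

\subsection{}\label{mult}
Let $Y\subset\p^r$ be a variety and $x=[a]\in Y$. For a polynomial
$f\neq0$ on $V$, let $\ini_a(f)$ be the lowest non--zero homogeneous
part of $v\mapsto f(a+v)$. The {\it tangent cone} $C_{Y,x}$ is the
subscheme of $\p^r$ defined by the forms $\ini_a(f)$, with $f$ vanishing
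on $\wh Y$. It has pure dimension $\dim(Y)$. Its degree is the
multiplicity $\mult_x(Y)$, an upper semicontinuous function of $x$. If
the projection from $x$ maps $Y$ birationally to $Y'$, then
\begin{equation}\label{projformula}
\deg(Y')=\deg(Y)-\mult_x(Y)
\end{equation}
(see \cite[Chapter 5]{Mu}).

\subsection{}\label{bez}
Let $Y\subset\p^r$ be a variety of codimension $h$ and let $L$ be a
linear subspace. We use B\'ezout's theorem in the following forms (see
\cite[\S 8.4 and \S\S 12.3--12.4]{Fu}).

\begin{itemize}
\item[(B1)] The set $Y\cap L$ has at most $\deg(Y)$ irreducible
components.

\item[(B2)] If $Y$ and $L$ are transversal at the general point of every
component of $Y\cap L\neq\emptyset$, then the degrees of these
components add up to $\deg(Y)$.

\item[(B3)] If $\dim(L)=h$ and $Y\cap L$ is finite, then
$\sum_{y\in Y\cap L}\mult_y(Y)\leq\deg(Y)$.
\end{itemize}

\section{The degree of a tangential projection}\label{tang}

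In this section $S^k(X)$ fills the ambient space. We show that the
points of a general fibre of $\tau_{X,k}$ give rise to distinct
decompositions of a general vector.

\begin{Proposition}\label{ift}
Let $k\geq1$, and assume that $r=(k+1)n+k$ and $S^k(X)=\p^r$. Then
$d_{X,k}\leq\mu_k(X)$.
\end{Proposition}

\begin{proof}
Let $a_1,\dots,a_k\in\wh X$ be general, and put $a=a_1+\dots+a_k$ and
$d=d_{X,k}$. By Terracini's lemma, the sum $T=T_{a_1}+\dots+T_{a_k}$ is
direct and the map $\wh X\to V/T$, which is the cone over $\tau_{X,k}$,
is dominant of degree $d$. So a general $w\in V$ can be written in $d$
ways as
$$w=u^j+b^j,\qquad j=1,\dots,d,$$
where $u^j\in T$ and $b^1,\dots,b^d$ are distinct smooth points of
$\wh X$. By generic smoothness, $V=T\oplus T_{b^j}$ for every $j$.

Parametrize $\wh X$ near $a_i$ by a holomorphic map
$\gamma_i(v)=a_i+v+O(\|v\|^2)$, defined for small $v\in T_{a_i}$. Write
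$u\in T$ as $u_1+\dots+u_k$, with $u_i\in T_{a_i}$, and consider
$$\Phi(t,u,b)=b+\sum_{i=1}^k\frac{\gamma_i(tu_i)-a_i}{t},
\qquad t\in\C,\ u\in T,\ b\in\wh X.$$
This map is holomorphic near each $(0,u^j,b^j)$, and $\Phi(0,u,b)=u+b$.
At $(0,u^j,b^j)$ its value is therefore $w$, and its differential in
$(u,b)$ is invertible. By the implicit function theorem, for $(t,w')$
near $(0,w)$ the equation $\Phi(t,u,b)=w'$ has a solution $(u,b)$ near
each $(u^j,b^j)$. For $t\neq0$ the equation reads
\begin{equation}\label{decomp}
a+tw'=\gamma_1(tu_1)+\dots+\gamma_k(tu_k)+tb,
\end{equation}
and all $k+1$ summands on the right belong to $\wh X$.

Fix a small $t\neq0$. The first $k$ summands are close to the non--zero
vectors $a_i$, so $tb$ is the shortest one. As the $d$ values of $b$ are
distinct, the $d$ decompositions \eqref{decomp} are distinct even up to
order. Finally, as $w'$ varies, $a+tw'$ fills a Euclidean open subset of
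$V$, which is Zariski dense. Hence $\mu_k(X)\geq d$.
\end{proof}

\section{A component of the tangent cone}\label{cones}

The following lemma is due to Ciliberto and Russo
\cite[Theorem 3.1]{CR}. We prove it with arcs like those in
\eqref{decomp}.

\begin{Lemma}\label{cone}
Assume that $S=S^k(X)$ has codimension $h>0$, and let $0\leq l<k$. For
$x\in S^l(X)$ general, the variety
$$J_x:=J(T_{S^l(X),x},S^{k-l-1}(X))$$
is an irreducible component of $(C_{S,x})_{\rm red}$. Moreover
$S^{k-l-1}(X_{l+1})$ has codimension $h$ in its ambient space, and its
degree is $\deg(J_x)$.
\end{Lemma}

\begin{proof}
Write $x=[a]$, with $a=a_0+\dots+a_l$ and $a_i\in\wh X$ general. The
cone over $T_{S^l(X),x}$ is $T=T_{a_0}+\dots+T_{a_l}$. Given $v\in T$,
choose an arc $a(t)=a+tv+O(t^2)$ in the cone over $S^l(X)$. If $b$ lies
in the cone over $S^{k-l-1}(X)$, then $a(t)+tb\in\wh S$. So, if $f$
vanishes on $\wh S$ and has order $\nu$ at $a$,
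$$0=f(a(t)+tb)=t^\nu\ini_a(f)(v+b)+O(t^{\nu+1}).$$
Thus $J_x\subseteq C_{S,x}$.

At a general point, the differential of the sum map
$T\times\wh X^{k-l}\to\wh{J_x}$ has as its image a sum of $k+1$ general
tangent spaces to $\wh X$. Hence $\dim(J_x)=\dim(S)$, and $J_x$ is a
component. The last assertion holds because, by \S \ref{proj}, $J_x$ is
the cone with vertex $\p(T)$ over $S^{k-l-1}(X_{l+1})$.
\end{proof}

\section{Inscribed simplices and the lower bound}\label{bound}

From now on $k\geq0$, and $S=S^k(X)$ has codimension $h>0$. We put
$N=h+k$. Since $S$ contains $k$--planes, $N\leq r$. Choose general
vectors $a_0,\dots,a_N\in\wh X$ and put
$$p_i=[a_i],\qquad \Lambda=\langle p_0,\dots,p_N\rangle\simeq\p^N.$$
Let $y_0,\dots,y_N$ be the coordinates on $\wh\Lambda$ dual to the basis
$a_0,\dots,a_N$. By a {\it face} we mean the span of $k+1$ of the points
$p_i$. There are $\binom{h+k+1}{k+1}$ faces. Their union $\Sigma$ is the
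set of points of $\Lambda$ with at most $k+1$ non--zero coordinates, and
$\Sigma\subseteq S\cap\Lambda$.

The next proposition does not depend on \S\S \ref{tang} and \ref{cones}.

\begin{Proposition}\label{simplex}
Every face is an irreducible component of $S\cap\Lambda$. Consequently
$\deg(S)\geq\binom{h+k+1}{k+1}$, and equality holds if and only if
$S\cap\Lambda=\Sigma$ as sets.
\end{Proposition}

\begin{proof}
Choose first $a_0,\dots,a_k$. Their sum $c$ is a general, hence smooth,
point of $\wh S$, so the tangent space to $\wh S$ at $c$ has codimension
$h$ in $V$. Since $\wh X$ spans $V$, the $h$ general vectors
$a_{k+1},\dots,a_N$ span a complement to it. Thus $\Lambda$ is
transversal to $S$ at $[c]$, and there $S\cap\Lambda$ is smooth of
dimension $N-h=k$. So $\langle p_0,\dots,p_k\rangle$ is a component of
$S\cap\Lambda$. This transversality is an open condition on the
irreducible variety $\wh X^{N+1}$. By symmetry, it holds for all the
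faces at once when $(a_0,\dots,a_N)$ is general.

Now (B1) gives the inequality, and shows that in case of equality there
are no other components. Conversely, if there are none, (B2) gives
equality.
\end{proof}

We can now prove the theorem of Ciliberto and Russo. The second sentence
of part (i) is a small addition to their statement.

\begin{Theorem}\label{main}
Let $X\subset\p^r$ be an irreducible, non--degenerate, projective
variety such that $S^k(X)$ has codimension $h>0$. Then
\begin{equation}\label{degbound}
\deg(S^k(X))\geq\binom{h+k+1}{k+1},
\end{equation}
and for $0\leq l\leq k$ and every $x\in S^l(X)$
\begin{equation}\label{multbound}
\mult_x(S^k(X))\geq\binom{h+k-l}{k-l}.
\end{equation}
If \eqref{degbound} is an equality, the following hold.

\begin{itemize}
\item[(i)] At a general point $x\in X$,
$$C_{S^k(X),x}=J(T_{X,x},S^{k-1}(X)),\qquad
\mult_x(S^k(X))=\binom{h+k}{k}.$$
More generally, for $0\leq l<k$ and $x\in S^l(X)$ general,
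$C_{S^k(X),x}=J_x$ and \eqref{multbound} is an equality.

\item[(ii)] $\deg(S^k(X^m))=\binom{h-m+k+1}{k+1}$ for $1\leq m\leq h$.

\item[(iii)] For $1\leq m\leq h$, the projection
$S^k(X^{m-1})\map S^k(X^m)$ from a general point of $X^{m-1}$ is
birational.

\item[(iv)] $\deg(S^{k-m}(X_m))=\binom{h+k-m+1}{k-m+1}$ for
$1\leq m\leq k$. In particular $X_k$ has minimal degree.

\item[(v)] If $X$ is not $k$--defective and $1\leq m\leq h$, then $X^m$
is not $k$--defective and $\mu_k(X^m)=\mu_k(X)$.

\item[(vi)] If $X$ is not $k$--defective, then $d_{X,k}\leq\mu_k(X)$.
\end{itemize}
\end{Theorem}

The cones in (i) are shown here to be equal as cycles. Proposition
\ref{reduced} will add that they are equal as schemes.

\begin{proof}
Inequality \eqref{degbound} is part of Proposition \ref{simplex}. For
$l<k$ and $x\in S^l(X)$ general, Lemma \ref{cone} and \eqref{degbound},
applied to $X_{l+1}$, give
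\begin{equation}\label{chain}
\mult_x(S)\geq\deg(J_x)=\deg(S^{k-l-1}(X_{l+1}))\geq\binom{h+k-l}{k-l}.
\end{equation}
By semicontinuity \eqref{multbound} follows, the case $l=k$ being
trivial.

Assume from now on that \eqref{degbound} is an equality. Then $\deg(S)$
is the number of faces, and $S\cap\Lambda=\Sigma$. For $k=0$ there is
nothing to prove in (i), (iv) and (vi).

\medskip
{\it Parts} (i) {\it and} (iv). Let $l<k$ and $x=[a_0+\dots+a_l]$, a
general point of $S^l(X)$. The faces through $x$ are those which have
$p_0,\dots,p_l$ among their vertices, and there are
$e=\binom{h+k-l}{k-l}$ of them. Let $L$ be a general $h$--plane of
$\Lambda$ through $x$. It has codimension $k$ in $\Lambda$. So it meets
these $e$ faces only at $x$, and it meets each of the other $\deg(S)-e$
faces in one point. These points are distinct, because two such faces
intersect in a subspace of dimension less than $k$ not containing $x$,
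which $L$ avoids. Since $S\cap L=\Sigma\cap L$, (B3) gives
$$\mult_x(S)+(\deg(S)-e)\leq\deg(S).$$
So $\mult_x(S)\leq e$, and both inequalities in \eqref{chain} are
equalities. The first says that $J_x$ is the only component of $C_{S,x}$
and has multiplicity one, whence (i). The second is (iv), with $m=l+1$.
In particular $X_k$ has codimension $h$ and degree $h+1$.

\medskip
{\it Parts} (iii) {\it and} (v). Let $P$ be the span of the last $m$ of
the points $p_i$, where $1\leq m\leq h$; none of $p_0,\dots,p_k$ is
among them. If $b\in\wh P$ is non--zero, then $a_0+\dots+a_k+b$ has more
than $k+1$ non--zero coordinates. Therefore
$$a_0+\dots+a_k+b\notin\wh S,\qquad\text{and hence}\qquad
a_0+b\notin\wh X.$$
So, under the projection from $P$, the general point $[a_0+\dots+a_k]$
of $S$ is the only point of $S$ in its fibre, and the general point
$p_0$ of $X$ is the only point of $X$ in its fibre. Thus the maps
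$$S\map S^k(X^m),\qquad X\map X^m$$
are birational for every $m\leq h$. This proves (iii). The corresponding
maps of affine cones are birational too, and they commute with the sum
maps $\sigma_k$. This proves (v).

\medskip
{\it Part} (ii). By (i), (iii) and \eqref{projformula}, the variety
$S^k(X^1)$ has codimension $h-1$ and degree
$\binom{h+k+1}{k+1}-\binom{h+k}{k}=\binom{h+k}{k+1}$. If $h>1$, then
$X^1$ again attains the bound \eqref{degbound}, and we repeat.

\medskip
{\it Part} (vi). By (iii) and (v), the variety $X^h\subset\p^{r-h}$
satisfies the hypotheses of Proposition \ref{ift}. Compose the
birational map $X\map X^h$, with centre $P$, with $\tau_{X^h,k}$. The
result is the projection of $X$ from the span of $P$ and $k$ general
tangent spaces, so it factors through $\tau_{X,k}$. Hence
$$d_{X,k}\leq d_{X^h,k}\leq\mu_k(X^h)=\mu_k(X),$$
as required.
\end{proof}

\begin{Example}
Let $X$ be the variety of symmetric matrices of order $k+2$ and rank
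one. Then $S^k(X)$ is defined by the determinant, and $h=1$. After a
change of basis, $k+2$ general points of $X$ span the space of diagonal
matrices. On it the determinant is $y_0\cdots y_{k+1}$, which is the
equation of $\Sigma$.
\end{Example}

\begin{Remark}
The proof of Proposition \ref{simplex} does not use generic smoothness
of maps. So \eqref{degbound}, and the criterion for equality, hold over
an algebraically closed field of any characteristic.
\end{Remark}

\section{The scheme structure of the tangent cones}\label{scheme}

A comparison of degrees cannot detect embedded components. To exclude
them we produce equations of $S$ and restrict them to the simplex. We
keep the notation of \S \ref{bound}, and use Theorem \ref{main} only in
the form proved there.

\begin{Proposition}\label{reduced}
Assume that \eqref{degbound} is an equality. Let $0\leq l<k$ and let
$x\in S^l(X)$ be general. Then $C_{S,x}=J_x$ as schemes.
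\end{Proposition}

\begin{proof}
Let $x=[a]$, with $a=a_0+\dots+a_l$. Put $q=k-l$ and
$e=\binom{h+q}{q}=\deg(J_x)$. Let $R$ be the quotient of the polynomial
ring $\C[V]$ by the forms $\ini_a(f)$ defining $C_{S,x}$, and let $R'$
be the homogeneous coordinate ring of $J_x$. We show that the surjection
$R\to R'$ given by Lemma \ref{cone} is injective.

Let $I\subseteq\{0,\dots,N\}$ have $k+2$ elements and contain
$0,\dots,l$. Project from the $h-1$ points $p_i$ with $i\notin I$. The
image $S^k(X^{h-1})$ of $S$ is a hypersurface of degree $k+2$, by parts
(ii) and (iii) of Theorem \ref{main} (by hypothesis, if $h=1$). Its
equation pulls back to a form $f_I$ on $V$ which vanishes on $\wh S$.
Proposition \ref{simplex}, applied to $X^{h-1}$ and to the images of the
points $p_i$ with $i\in I$, determines the zero set of $f_I$ on
$\wh\Lambda$. Comparing degrees we get, up to a non--zero constant,
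$$f_I|_{\wh\Lambda}=\prod_{i\in I}y_i.$$
By \eqref{multbound} for $X^{h-1}$, the form $f_I$ has order at least
$q+1$ at $a$, while its restriction has order exactly $q+1$. Therefore
\begin{equation}\label{initial}
\ini_a(f_I)|_{\wh\Lambda}=\prod_{i\in I,\ i>l}y_i.
\end{equation}
As $I$ varies, we obtain all products of $q+1$ distinct forms among the
$h+q$ forms $y_{l+1},\dots,y_N$.

Let $W\subset\wh\Lambda$ be a general vector subspace of dimension $h$.
Any $h$ of these $h+q$ forms restrict to a basis of $W^*$. Hence, on
$W$, a product of $j\leq q$ distinct ones times an arbitrary linear form
is a linear combination of products of $j+1$ distinct ones. It follows
that the products \eqref{initial} span all forms of degree $q+1$ on $W$.

Let $A\subset\C[V]$ be the polynomial ring generated by the linear forms
vanishing on $W$, and let $A_+$ be its irrelevant ideal. We have shown
that $R/A_+R$ is a quotient of $\C[W]$ which vanishes in degrees greater
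than $q$. Its dimension as a vector space is thus at most
$\binom{h+q}{q}=e$. By the graded Nakayama lemma there are surjections
of $A$--modules
$$A^{e}\to R\to R'.$$
The domain $R'$ is then finite over $A$, and both have Krull dimension
$r+1-h$. So the rank of $R'$ over $A$ is $\deg(J_x)=e$. The kernel of
$A^e\to R'$ is a submodule of rank zero of a free module, hence it is
zero. Therefore $R\to R'$ is an isomorphism.
\end{proof}

\end{document}
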